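\documentclass[oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{The free-boundary equation of an Ornstein--Uhlenbeck bridge:\\ uniqueness without regularity and convergence of the Picard scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal stopping boundary of an Ornstein--Uhlenbeck bridge is known to be the only continuous solution of bounded variation of a nonlinear Volterra equation. We find all the measurable solutions, for this process and for a general class of Gauss--Markov bridges. A function solves the equation almost everywhere if and only if it equals the optimal boundary almost everywhere. No regularity, bound, or sign condition is assumed. The proof rests on the single-crossing property of Gaussian kernels. The same property shows that a suitably discretized equation has exactly one solution and that Picard iterations converge to it on fine meshes. On a graded mesh with $N$ nodes, the error is $O(N^{-1})$ for the value function and $O(N^{-1/2})$, away from the horizon, for the Ornstein--Uhlenbeck boundary.
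\end{abstract}

\section{Introduction}

Few Optimal Stopping Problems (OSPs) with a finite horizon can be solved in closed form. Maximizing the mean of a stopped Brownian Bridge (BB) is one of them \citep{Shepp}. Once the gain function or the bridge is changed, the Optimal Stopping Boundary (OSB) is usually known only through a nonlinear Volterra equation, called the free-boundary equation. This happens for the exponential of a BB \citep{DM}, for the Ornstein--Uhlenbeck Bridge (OUB) \citep{ADG24}, and for Gauss--Markov Bridges (GMBs) \citep{ADG25}. It then matters which other functions solve the equation, and whether the algorithms in use find the right one.

Theorem 1 of \cite{ADG24} states that the equation of the OUB has a unique solution among continuous functions of bounded variation. \cite{ADG25} carry the characterization over to GMBs with twice continuously differentiable mean and covariance. The method goes back to \cite{Peskir}. One stops the process when it crosses the candidate boundary and uses the equation at the crossing point. This point must lie on the graph of the candidate, which is why continuity is assumed. The hypothesis remains in later versions of the argument, such as those of \cite{CS}, \cite{DLG}, and \cite{CE}. The candidate is often also required to lie on a given side of the curve where the drift of the gain vanishes. We know of no uniqueness result for merely measurable candidates.

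In practice, the integral is replaced by a sum, and the resulting system is solved by backward induction or by Picard iterations. \citet[Section 6]{ADG24} point out that the convergence of both methods is supported by experiments rather than proofs. For the related use of product integration in the American put problem, see \cite{NBR}.

In this paper we remove every hypothesis on the candidate other than measurability. Theorem \ref{th:main} shows that the almost-everywhere solutions are the functions equal to the OSB $b$ almost everywhere. The everywhere solutions are those that, in addition, are nowhere smaller than $b$. This describes the whole solution set, and it holds for a class of GMBs whose coefficients need not be differentiable. We also prove that bounded approximate solutions converge to $b$. Theorems \ref{th:scheme} and \ref{th:rate} then establish the convergence of the numerical method, with rates. They use quadrature weights fitted to the drift, and they extend to the unmodified algorithm of \cite{ADG24} when the pinning point is non-negative. Instead of following the process to the candidate, we study the sign changes of the function that the candidate generates. The tool is the simplest case of the variation-diminishing property of Gaussian kernels \citep{Karlin}.

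Section \ref{sec:form} sets out the model. Section \ref{sec:reform} rewrites the equation as a condition on the zeros of a potential, and Section \ref{sec:sol} solves this problem. The main theorem and the stability result are in Section \ref{sec:orig}. Section \ref{sec:num} treats the algorithm, and Section \ref{sec:concl} lists what is left open.

\section{Formulation of the problem}\label{sec:form}

Let $B$ be a standard Brownian motion, let $z\in\R$, and consider
\[
\mathrm{d}X_t=\mu(t,X_t)\rmd t+\nu(t)\rmd B_t,\qquad \mu(t,x)=\theta(t)(\kappa(t)-x),\qquad 0\le t<1.
\]
We assume the following throughout.
\begin{itemize}
\item[(A)] $\theta$ is continuous and positive on $[0,1)$, $\kappa$ is locally Lipschitz on $[0,1)$, and $\nu$ is continuous and positive on $[0,1]$. The functions $\theta(t)-(1-t)^{-1}$ and $(\kappa(t)-z)/(1-t)^2$ are bounded.
\end{itemize}
The OUB of \cite{ADG24}, with parameters $\alpha\ne0$ and $\gamma>0$, is the case
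\[
\theta(t)=\alpha\coth(\alpha(1-t)),\qquad \kappa(t)=z/\cosh(\alpha(1-t)),\qquad \nu\equiv\gamma.
\]
The BB has $\theta(t)=(1-t)^{-1}$ and $\kappa\equiv z$. The GMBs of \cite{ADG25} with $\theta>0$ and with $\nu>0$ on $[0,1]$ also satisfy (A). Indeed, they have $\theta=-r'/r$ and $\kappa=\bar m+\bar m'/\theta$, where $r,\bar m\in C^2[0,1]$, $r(1)=0\ne r'(1)$, and $\bar m(1)=z$, so Taylor's formula applies.

We see below that $X_t\to z$ as $t\to1$, and we set $X_1=z$. The OSP is
\[
V(t,x):=\sup_{t\le\tau\le1}\E_{t,x}[X_\tau],
\]
where $\tau$ ranges over stopping times and $\E_{t,x}$ refers to the process started at $X_t=x$. Its free-boundary equation is
\begin{equation}\label{eq:fb}
\beta(t)=z-\int_t^1K(t,\beta(t),s,\beta(s))\rmd s,\qquad K(t,x,s,y):=\E_{t,x}[\mu(s,X_s)\one(X_s\ge y)].
\end{equation}

Assumption (A) is invariant under translations of the state, so \emph{we take $z=0$ in the proofs}, except in that of Proposition \ref{pr:riemann}. The letters $c$ and $C$ denote positive constants that may change between occurrences. Unless stated otherwise, they depend only on the coefficients. We write $f\asymp g$ if $cg\le f\le Cg$.

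Put $\rho=\rho(t,s):=\exp(-\int_t^s\theta)$, with $\rho(t,1)=0$. Given $X_t=x$, the variable $X_s$ is normal, with mean and variance
\[
m=m(t,x,s)=\rho x+\int_t^s\rho(r,s)\theta(r)\kappa(r)\rmd r,\qquad \sigma^2=\int_t^s\rho^2(r,s)\nu^2(r)\rmd r.
\]
By (A), with $z=0$, there is a constant $A>0$ such that
\begin{equation}\label{eq:est}
\theta(s)\asymp\frac1{1-s},\quad \rho\asymp\frac{1-s}{1-t},\quad \sigma^2\asymp\frac{(1-s)(s-t)}{1-t},\quad |m-\rho x|+|\kappa(s)|\le A\rho\,(1-t)^2.
\end{equation}
In particular, $\rho/\sigma\le C(s-t)^{-1/2}$. Also, $X_s-m=\rho(0,s)W_{v(s)}$ for a Brownian motion $W$ and a clock $v(s)\le C/(1-s)$. The variable $\sup_v|W_v|(1+v)^{-2/3}$ is integrable. Hence $Y_t:=1+\sup_{t\le s<1}|X_s|(1-s)^{-1/3}$ satisfies
\begin{equation}\label{eq:Y}
\E_{t,x}[Y_t]\le C\big(1+|x|(1-t)^{-1/3}\big),\qquad |\mu(s,X_s)|\le CY_t(1-s)^{-2/3}.
\end{equation}
This shows that the process is pinned and that the integral in \eqref{eq:fb} converges absolutely for every measurable $\beta$.

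\section{Reformulation of the problem}\label{sec:reform}

Define $H(t,x):=V(t,x)-x=\sup_\tau\E_{t,x}\int_t^\tau\mu(s,X_s)\rmd s$ and, for a measurable $\beta:[0,1)\to\R$,
\[
H^\beta(t,x):=\E_{t,x}\int_t^1\mu(s,X_s)\one(X_s<\beta(s))\rmd s.
\]
Since $\E_{t,x}\int_t^1\mu(s,X_s)\rmd s=z-x$, equation \eqref{eq:fb} says that $H^\beta(t,\beta(t))=0$.

We first collect the facts we need about the OSP. Results of this kind are in \cite{ADG24,ADG25} for smooth coefficients. We include a proof under (A), by standard arguments.

\begin{proposition}[The optimal stopping boundary]\label{pr:b}\ \\
The function $H\ge0$ is continuous on $[0,1)\times\R$. It is convex, non-increasing, and $1$-Lipschitz in $x$, and
\begin{equation}\label{eq:pos}
H(t,\kappa(t))\ge c\sqrt{1-t}.
\end{equation}
There is a bounded measurable function $b>\kappa$ such that $H(t,x)=0$ if and only if $x\ge b(t)$. The time $\tau^*:=\inf\{s\ge t:X_s\ge b(s)\}\wedge1$ is optimal, and $H=H^b$.
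\end{proposition}

\begin{proof}
The flow of $X$ is affine in $x$. Thus $H(t,\cdot)$ is a supremum of affine functions with slopes $-\E[1-\rho(t,\tau)]\in[-1,0]$. Dynamic programming gives
\begin{equation}\label{eq:dp}
\E_{t,x}\int_t^s\mu(r,X_r)\rmd r\le H(t,x)-\E_{t,x}[H(s,X_s)]\le\E_{t,x}\int_t^s\mu^+(r,X_r)\rmd r,
\end{equation}
so $H$ is continuous. By \citet[Section 2.2]{PS}, the first zero of $H(s,X_s)$ is optimal, and $H(s,X_s)+\int_t^s\mu(r,X_r)\rmd r$ is a martingale up to that time.

To prove \eqref{eq:pos}, start at $(t,\kappa(t))$. Stop at $t+\varepsilon$ if $X_{t+\varepsilon}\ge\kappa(t)$, and at $t+2\varepsilon$ otherwise. As $\kappa$ is locally Lipschitz, the expected increment of $X$ is
\[
\big(1-\rho(t+\varepsilon,t+2\varepsilon)\big)\,\E\big[(\kappa(t)-X_{t+\varepsilon})^+\big]+O(\varepsilon^2).
\]
The first term has exact order $\varepsilon^{3/2}$, so $H(t,\kappa(t))>0$. For $t$ near $1$, stop at $s=(1+t)/2$ if $X_s>0$, and at $1$ otherwise. This gives $H(t,\kappa(t))\ge\E[X_s^+]-\kappa(t)\ge c\sqrt{1-t}$. Continuity now yields \eqref{eq:pos}.

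Let $b(t):=\sup\{x:H(t,x)>0\}$, which is lower semicontinuous and larger than $\kappa(t)$. To bound it, take $L$ large and set $G(y)=3L/4-y$ for $y\le L/2$ and $G(y)=((L-y)^+)^2/L$ for $y\ge L/2$. Then $G\in C^1$ and $-1\le G'\le0$. Put $y=x/\sqrt{1-t}$, $\bar H(t,x)=\sqrt{1-t}\,G(y)$, and $\bbL=\partial_t+\mu\partial_x+\frac12\nu^2\partial_{xx}$. We have
\[
\sqrt{1-t}\,(\bbL\bar H+\mu)=\tfrac12\big(\nu^2G''-G+yG'\big)+\sqrt{1-t}\,\mu\,(1+G').
\]
This equals $-3L/8$ for $y<L/2$. For $y>L/2$ we have $\sqrt{1-t}\,\mu\le-cy$, with $c\le1/2$, so the expression is at most $\nu^2/L-cy<0$. It\^o's formula gives $H\le\bar H$, and hence $b(t)\le L\sqrt{1-t}$.

Finally, \eqref{eq:dp} shows that the distribution $-\bbL H$ is a function lying between $\mu$ and $\mu^+$. It equals $\mu$ on the open set $\{H>0\}$. A change of time and an affine change of space turn $\bbL$ into the heat operator. By interior $L^p$ regularity, $\partial_tH$ and $\partial_{xx}H$ are therefore locally in $L^p$ for all $p<\infty$. Weak derivatives vanish almost everywhere on a level set, so $\bbL H=-\mu\one(x<b(t))$ almost everywhere. Apply the It\^o--Krylov formula \citep[Section 2.10]{Krylov} on $[t,T]$ and let $T\to1$, using \eqref{eq:Y}. This gives $H=H^b$.
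\end{proof}

It costs nothing to allow randomized candidates, and doing so will give stability. Let $\pi=(\pi_s)_{s\in[0,1)}$ be a measurable family of probability measures on $\R$. Define its potential $u$ by
\[
\chi(s,y):=\pi_s((y,\infty)),\qquad u(t,x):=\E_{t,x}\int_t^1(\mu\chi)(s,X_s)\rmd s,\qquad u(1,\cdot):=0.
\]
We call $\pi$ a \emph{solution} if, for almost every $s$, the measure $\pi_s$ is carried by the zeros of $u(s,\cdot)$. If $\pi_s=\delta_{\beta(s)}$, then $u=H^\beta$, and the condition means that \eqref{eq:fb} holds almost everywhere. For a solution and almost every $s$, we have:
\begin{itemize}
\item[(Z)] $\chi(s,\cdot)$ is constant on each interval free of zeros of $u(s,\cdot)$. Moreover, $\chi(s,y)=1$ if there is no zero in $(-\infty,y]$, and $\chi(s,y)=0$ if there is none in $(y,\infty)$.
\end{itemize}
For any $\pi$ and any stopping time $\tau\in[t,1]$, the strong Markov property gives
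\begin{equation}\label{eq:markov}
u(t,x)=\E_{t,x}\Big[u(\tau,X_\tau)+\int_t^\tau(\mu\chi)(s,X_s)\rmd s\Big].
\end{equation}

Let $\Phi$ and $\phi$ be the standard normal distribution and density functions, and set $\Psi(a):=\Phi(a)-a\phi(a)$. Then $\Psi>0$, $\Psi(0)=1/2$, and $0\le\Psi'(a)=a^2\phi(a)\le1$.

\begin{lemma}[Regularity of potentials]\label{lm:pot}\ \\
For every $\pi$, the functions $u$ and $\partial_xu$ are continuous on $[0,1)\times\R$, with local bounds independent of $\pi$. With $a=(y-m)/\sigma$,
\begin{align}
u(t,x)&=\int_t^1\!\!\int_\R\theta(s)\big[(\kappa(s)-m)\Phi(a)+\sigma\phi(a)\big]\pi_s(\mathrm{d}y)\rmd s,\label{eq:u}\\
\partial_xu(t,x)&=-\int_t^1\!\!\int_\R\theta(s)\rho\Big[\Psi(a)+\frac{\kappa(s)-m}{\sigma}\phi(a)\Big]\pi_s(\mathrm{d}y)\rmd s.\label{eq:ux}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{eq:u} is a Gaussian integration, and \eqref{eq:ux} is its derivative. Both integrands are continuous in $(t,x)$ for $t<s$. By \eqref{eq:est}, they are bounded by a multiple of $(1-s)^{-1/2}+(s-t)^{-1/2}$, locally uniformly in $(t,x)$ and uniformly in $y$. They are thus uniformly integrable, which justifies the differentiation and gives continuity.
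\end{proof}

\section{Solution of the reformulated problem: a single-crossing approach}\label{sec:sol}

For $t<s<1$ write $P_{t,s}f(x):=\E_{t,x}[f(X_s)]$. We measure the failure of a function to decrease above the level $\lambda$ by
\[
R_\lambda(f):=\sup_{x\le x'}\big\{(f(x')\vee\lambda)-(f(x)\vee\lambda)\big\}\ge0.
\]
Part (i) of the next lemma is classical \citep{Karlin}. Part (ii) is a quantitative form of it.

\begin{lemma}[Single crossing]\label{lm:cross}\ \\
Let $f$ be measurable with at most linear growth, and let $P=P_{t,s}$.
\begin{itemize}
\item[(i)] Suppose that $f\ge0$ on $(-\infty,y_0)$, $f\le0$ on $(y_0,\infty)$, and $f$ is not almost everywhere zero. Then $(Pf)'<0$ at every zero of $Pf$. In particular, $Pf$ has at most one zero.
\item[(ii)] $R_\lambda(Pf)\le R_\lambda(f)$ for every $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(Pf)'(x)=\rho\sigma^{-2}\E_{t,x}[(X_s-m)f(X_s)]$. At a zero of $Pf$ we may replace $m$ by $y_0$, which proves (i).

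Note that $R_\lambda(f)=0$ exactly when, for all $\lambda'>\lambda$, the set $\{f>\lambda'\}$ is a left half-line, possibly empty or all of $\R$. By (i) applied to $f-\lambda'$, this property passes to $Pf$. In general, put $g(x)=\inf_{y\le x}(f(y)\vee\lambda)$ and $f_1=f\wedge g$. Then $f_1\vee\lambda=g$ is non-increasing and $0\le f-f_1\le R_\lambda(f)$. Hence $R_\lambda(Pf_1)=0$ and $0\le Pf-Pf_1\le R_\lambda(f)$, which gives (ii).
\end{proof}

For the rest of this section, $\pi$ is a solution and $u$ is its potential. We call a time $t$ \emph{good} if $\partial_xu(t,x)<0$ for all $x\le\kappa(t)$. This property replaces the usual sign condition on the candidate. Near the horizon, the equation itself enforces it.

\begin{proposition}[Behavior near the horizon]\label{pr:good}\ \\
The set of good times is open in $[0,1)$ and contains every $t$ sufficiently close to $1$.
\end{proposition}

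\begin{proof}
If $x<-A(1-t)^2$, then $m<\kappa(s)$ for all $s\in(t,1)$, by \eqref{eq:est}. Hence \eqref{eq:u} and \eqref{eq:ux} give $u(t,x)>0$ and $\partial_xu(t,x)<0$. Goodness thus only has to be checked on a compact range of $x$, and openness follows from Lemma \ref{lm:pot}. It also follows that $\pi_s$ is carried by $[-A(1-s)^2,\infty)$ for almost every $s$.

Now let $-A(1-t)^2\le x\le\kappa(t)$. By \eqref{eq:est}, $|m|+|\kappa(s)|+(1-s)^2\le C\rho\,(1-t)^2$. Therefore, in \eqref{eq:ux},
\[
a\ge-\varepsilon(s),\qquad |\kappa(s)-m|/\sigma\le\varepsilon(s),\qquad\text{where }\varepsilon(s):=C(1-t)^2(s-t)^{-1/2}.
\]
The bracket in \eqref{eq:ux} is then at least $1/2-2\varepsilon(s)$. Since $\int_t^1\theta(s)\rho\rmd s=1$ and $\theta(s)\rho\le C/(1-t)$, we obtain $\partial_xu(t,x)\le-1/2+C(1-t)^{3/2}$.
\end{proof}

The next step is the central one. The candidate may oscillate arbitrarily in time, but it can never separate two points between which $u$ is positive.

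\begin{proposition}[Monotonicity of the positive part]\label{pr:mono}\ \\
If all times in $[t_0,1)$ are good, then $u^+(t,\cdot)$ is non-increasing for every $t\in[t_0,1)$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$ and put $R(t):=R_\lambda(u(t,\cdot))$. It suffices to show that $R=0$ on $[t_0,1)$.

We have $u(t,x)\le H^\kappa(t,x)=\E_{t,x}\int_t^1\mu^+(s,X_s)\rmd s$. The function $H^\kappa$ is continuous and decreases to $0$ as $x\to\infty$. By \eqref{eq:Y}, it is at most $C(1-t)^{1/3}$ for $x\ge\kappa(t)$. Dini's theorem then provides $M>\sup\kappa$ such that $u<\lambda$ on $[0,1)\times[M,\infty)$. By goodness, $R(t)$ is a maximum over $\kappa(t)\le x\le x'\le M$. So $R$ is continuous and vanishes near $1$. We claim that, for each $t\in[t_0,1)$,
\begin{equation}\label{eq:dini}
R(t)\le R(t+\varepsilon)+o(\varepsilon)\qquad\text{as }\varepsilon\downarrow0.
\end{equation}
A continuous function with this property is non-decreasing, so the claim completes the proof.

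We may assume that $R(t)>0$. Take a maximizing pair $\kappa(t)\le x<x'$, so that
\[
R(t)=\min\{u(t,x')-\lambda,\ u(t,x')-u(t,x)\}.
\]
Use \eqref{eq:markov} to write $u(t,\cdot)=f+g$, with
\[
f=P_{t,t+\varepsilon}\,u(t+\varepsilon,\cdot),\qquad g(y)=\E_{t,y}\int_t^{t+\varepsilon}(\mu\chi)(s,X_s)\rmd s.
\]
Lemma \ref{lm:cross} gives $R_\lambda(f)\le R(t+\varepsilon)$. Also, $g(y)=O(\varepsilon)$ for each $y$. Finally, $g(x')\le o(\varepsilon)$, because $\mu\chi\le\mu^+$ and $\mu^+(t,x')=0$.

Suppose first that $u(t,y)\le0$ for some $y\in[x,x']$. Then $f(y)<\lambda$ for small $\varepsilon$, and
\[
R(t)\le f(x')-\lambda+g(x')\le R_\lambda(f)+o(\varepsilon).
\]

Otherwise, $u>0$ on $[t,t+\varepsilon_0]\times I$ for some $\varepsilon_0>0$ and some open interval $I\supset[x,x']$. Start processes $X\le X'$ from $x$ and $x'$, with the same Brownian motion. With probability $1-o(1)$, both stay in $I$ until time $t+\varepsilon$. On this event, (Z) gives $\chi(s,X_s)=\chi(s,X'_s)$ for almost every $s$, while $\mu(s,X'_s)\le\mu(s,X_s)$. By the Cauchy--Schwarz inequality, the complementary event contributes $o(\varepsilon)$ to $g(x)$ and $g(x')$. Hence $g(x')\le g(x)+o(\varepsilon)$, and
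\[
R(t)\le\min\{f(x')-\lambda,\ f(x')-f(x)\}+o(\varepsilon)\le R_\lambda(f)+o(\varepsilon).
\]
In both cases \eqref{eq:dini} follows.
\end{proof}

We can now exclude negative values of $u$. The usual verification argument then identifies it.

\begin{proposition}[Identification of the potential]\label{pr:ident}\ \\
If all times in $[t_0,1)$ are good, then $u=H$ on $[t_0,1)\times\R$.
\end{proposition}

\begin{proof}
Let $t\ge t_0$. We first show that
\begin{equation}\label{eq:neg}
u(t,y)<0\quad\Longrightarrow\quad u(t,x)<0\ \text{ for all }x>y.
\end{equation}
By goodness and continuity, it is enough to consider $y>\kappa(t)$. Choose $\varepsilon>0$ such that $u(s,y)<0$ and $\kappa(s)<y$ for $s\in[t,t+\varepsilon]$. On $[t,t+\varepsilon]\times[y,\infty)$ we then have $\mu\le0$ and, by Proposition \ref{pr:mono}, $u\le0$. Start at $x>y$, and apply \eqref{eq:markov} at the minimum of $t+\varepsilon$ and the hitting time of $y$. Both terms are non-positive. The first is negative if $y$ is hit, which has positive probability. This proves \eqref{eq:neg}.

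Given $(t,x)$, let $\tau_0\le1$ be the first zero of $u(s,X_s)$. Suppose that $u(t,x)<0$. Then \eqref{eq:neg} and (Z) give $\chi(s,X_s)=0$ for almost every $s<\tau_0$, and \eqref{eq:markov} gives the contradiction $u(t,x)=0$. Hence $u\ge0$.

Proposition \ref{pr:mono} and (Z) now give $\chi(s,X_s)=1$ for almost every $s<\tau_0$. Thus
\[
u(t,x)=\E_{t,x}\int_t^{\tau_0}\mu(s,X_s)\rmd s\le H(t,x).
\]
Conversely, goodness and $u\ge0$ imply that $u(s,\cdot)$ has no zero below $\kappa(s)$. By (Z), $\mu\le\mu\chi$ for almost every $s\ge t_0$. For every $\tau$, \eqref{eq:markov} then gives $\E_{t,x}\int_t^\tau\mu(s,X_s)\rmd s\le u(t,x)$, so $H\le u$.
\end{proof}

\begin{proposition}[Uniqueness among randomized boundaries]\label{pr:unique}\ \\
If $\pi$ is a solution, then $\pi_s=\delta_{b(s)}$ for almost every $s$.
\end{proposition}

\begin{proof}
Let $t_*$ be the infimum of the $t_0$ such that all times in $[t_0,1)$ are good. Proposition \ref{pr:good} gives $t_*<1$. By Proposition \ref{pr:ident} and continuity, $u=H$ on $[t_*,1)\times\R$. In particular, $u(t_*,\cdot)$ is convex, non-increasing, positive at $\kappa(t_*)$, and zero for large $x$. Its derivative is therefore negative on $(-\infty,\kappa(t_*)]$. So $t_*$ is good, and openness forces $t_*=0$.

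Thus $u=H=H^b$, and $\pi_s$ is carried by $[b(s),\infty)$ for almost every $s$. Consequently,
\[
0=u(0,0)-H^b(0,0)=\E_{0,0}\int_0^1(\mu\chi)(s,X_s)\one(X_s\ge b(s))\rmd s.
\]
The drift is negative above $b$, and $X_s$ has a positive density. Hence $\chi=0$ almost everywhere above $b$, which is the claim.
\end{proof}

\section{Solution of the original problem and some extensions}\label{sec:orig}

\begin{theorem}[All solutions of the free-boundary equation]\label{th:main}\ \\
Assume (A), and let $\beta:[0,1)\to\R$ be measurable.
\begin{itemize}
\item[(i)] $\beta$ satisfies \eqref{eq:fb} for almost every $t$ if and only if $\beta=b$ almost everywhere.
\item[(ii)] $\beta$ satisfies \eqref{eq:fb} for every $t$ if and only if $\beta=b$ almost everywhere and $\beta\ge b$ everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
If \eqref{eq:fb} holds almost everywhere, apply Proposition \ref{pr:unique} to $\pi_s=\delta_{\beta(s)}$. Conversely, if $\beta=b$ almost everywhere, then $H^\beta=H^b=H$. In that case \eqref{eq:fb} holds at $t$ exactly when $H(t,\beta(t))=0$, that is, when $\beta(t)\ge b(t)$.
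\end{proof}

\begin{remark}[Pointwise uniqueness]
The OSB is the smallest solution of \eqref{eq:fb}. Raising it on any null set gives another one, so the words ``almost everywhere'' cannot be removed. For the OUB, $b$ is locally Lipschitz on $[0,1)$ \citep[Proposition 6]{ADG24}. A set of full measure accumulates at each point from the right. Hence $b$ is also the only lower semicontinuous solution and the only right-continuous one.
\end{remark}

\begin{corollary}[Stability]\label{co:stab}\ \\
Let $\beta_n$ be uniformly bounded measurable functions whose residuals
\[
r_n(t):=z-\int_t^1K(t,\beta_n(t),s,\beta_n(s))\rmd s-\beta_n(t)
\]
tend to $0$ in measure. Then $\beta_n\to b$ in $L^2(0,1)$.
\end{corollary}

\begin{proof}
We use the usual compactness of Young measures. Every subsequence has a further subsequence along which $\delta_{\beta_n(s)}(\mathrm{d}y)\rmd s$ converges weakly to some $\pi_s(\mathrm{d}y)\rmd s$. Let $u$ be the potential of $\pi$. The integrand in \eqref{eq:u} is continuous in $(s,y)\in(t,1)\times\R$ and dominated by an integrable function of $s$. So $H^{\beta_n}\to u$ pointwise and, by Lemma \ref{lm:pot}, locally uniformly in $x$.

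Since $r_n(s)=H^{\beta_n}(s,\beta_n(s))$, it follows that $u(s,\beta_n(s))\to0$ in measure. Hence $\iint(|u|\wedge1)\rmd\pi_s\rmd s=0$. Thus $\pi$ is a solution, and $\pi_s=\delta_{b(s)}$ almost everywhere. Testing with functions linear and quadratic in $y$ shows that $\beta_n\to b$ weakly in $L^2$ and that the norms converge.
\end{proof}

\section{Convergence of the numerical algorithm}\label{sec:num}

Fix a partition $0=t_0<\dots<t_N=1$ with $N\ge2$. Write $\Delta_j=t_j-t_{j-1}$, $\xi_j=X_{t_j}$, and $P_j=P_{t_{j-1},t_j}$. For $1\le j<N$ define the \emph{fitted weights}
\[
\ell_j(y):=\int_{t_{j-1}}^{t_j}\frac{\mu(r,y)}{\rho(t_{j-1},r)}\rmd r=w_j(k_j-y),\qquad w_j:=\frac1{\rho(t_{j-1},t_j)}-1.
\]
Here $k_j$ is a weighted average of $\kappa$ on $[t_{j-1},t_j]$. These weights reproduce the mean increment exactly: since $m(t_{j-1},x,t_j)=(x+w_jk_j)/(1+w_j)$,
\begin{equation}\label{eq:fit}
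P_j\ell_j(x)=m(t_{j-1},x,t_j)-x.
\end{equation}
We discretize \eqref{eq:fb} as
\begin{equation}\label{eq:disc}
\beta_i=V_i(\beta_i),\quad 0\le i<N,\qquad V_i(x):=z-\sum_{j=i+1}^{N-1}\E_{t_i,x}\big[\ell_j(\xi_j)\one(\xi_j\ge\beta_j)\big].
\end{equation}
Backward induction solves this triangular system one equation at a time. The Picard scheme updates the whole vector, by evaluating the right-hand sides at the previous iterate.

The algorithm of \cite{ADG24} is this Picard scheme with the right Riemann weights $\Delta_j\mu(t_j,\cdot)$ in place of $\ell_j$. The two choices have the same cost and coincide for the BB. For the OUB, solving \eqref{eq:fit} gives
\begin{equation}\label{eq:oub}
\ell_j(y)=\frac{\sinh(\alpha\Delta_j)}{\alpha}\,\mu(t_j,y)-\big(\cosh(\alpha\Delta_j)-1\big)y.
\end{equation}

Call a partition \emph{regular} if $1-t_{j-1}\le8(1-t_j)$ for $j<N$, and define its size by
\[
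h:=\max_{1\le j\le N}\big\{(1-t_{j-1})^{1/3}-(1-t_j)^{1/3}\big\}.
\]
The uniform partition and the logarithmic one of \cite{ADG24} are regular, with $h\asymp N^{-1/3}$. The \emph{graded} partition $t_i=1-(1-i/N)^3$ is regular, with $h=1/N$.

\begin{theorem}[Convergence of the scheme]\label{th:scheme}\ \\
Under (A), system \eqref{eq:disc} has exactly one solution for every partition. Moreover, there are $h_0,C>0$ such that the following holds for regular partitions with $h\le h_0$.
\begin{itemize}
\item[(i)] Let $\tau_i$ be the first $t_j$ with $i<j<N$ and $\xi_j\ge\beta_j$, or $1$ if there is none. For all $i$ and $x$,
\[
|V(t_i,x)-V_i(x)|+\big|V(t_i,x)-\E_{t_i,x}[X_{\tau_i}]\big|\le Ch\big(1+|x-z|(1-t_i)^{-1/3}\big).
\]
\item[(ii)] The Picard iterates converge geometrically to the solution, from every initial vector.
\item[(iii)] The step function $\hat\beta$, equal to $\beta_j$ on $(t_{j-1},t_j]$ for $j<N$ and to $z$ afterwards, converges to $b$ in measure as $h\to0$.
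\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence and uniqueness.} Put $H_i(x):=V_i(x)-x$. By \eqref{eq:fit},
\begin{equation}\label{eq:rec}
H_{N-1}(x)=-x,\qquad H_{j-1}=P_j\wt H_j,\qquad \wt H_j:=H_j+\ell_j\one_{(-\infty,\beta_j)}.
\end{equation}
From \eqref{eq:fit} and \eqref{eq:disc}, for any values of the $\beta_j$,
\begin{equation}\label{eq:slopes}
\lim_{x\to-\infty}V_i(x)/x=0,\qquad\lim_{x\to\infty}V_i(x)/x=1-\rho(t_i,t_{N-1})\in[0,1).
\end{equation}
So $H_i$ is positive far to the left and negative far to the right.

We claim that $H_i$ has a single zero $\beta_i$, that $H_i'(\beta_i)<0$, and that $R_0(H_i)=0$. This is clear for $i=N-1$. If it holds for $j$, then $\wt H_j$ is decreasing on $(-\infty,\beta_j)$, zero at $\beta_j$, and negative afterwards. Hence $R_0(\wt H_j)=0$, and the two parts of Lemma \ref{lm:cross} give the claim for $j-1$.

\emph{Proof of (i).} Work under the law of the process started at $(t_i,x)$, and write $Y=Y_{t_i}$. Regularity gives
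\[
w_j\asymp\frac{\Delta_j}{1-t_j}\le Ch(1-t_j)^{-1/3},\qquad |k_j|\le C(1-t_j)^2.
\]
Therefore $M:=|\xi_{N-1}|\vee\max_{i<j<N}|\ell_j(\xi_j)|$ is at most $ChY$. For any stopping index $J\in\{i,\dots,N-1\}$, \eqref{eq:rec} and \eqref{eq:fit} give
\begin{align}
H_i(x)&=\E\Big[H_J(\xi_J)+\sum_{i<j\le J}\ell_j(\xi_j)\one(\xi_j<\beta_j)\Big]\label{eq:stop1}\\
&=\E\Big[\xi_J-x+H_J(\xi_J)-\sum_{i<j\le J}\ell_j(\xi_j)\one(\xi_j\ge\beta_j)\Big].\label{eq:stop2}
\end{align}
First take $t_J=\tau_i\wedge t_{N-1}$. Then $\xi_J+H_J(\xi_J)\le X_{\tau_i}$, and the sum in \eqref{eq:stop2} has at most one non-zero term. Hence
\begin{equation}\label{eq:upper}
V_i(x)\le\E[X_{\tau_i}]+Ch\E[Y]\le V(t_i,x)+Ch\E[Y].
\end{equation}

For a lower bound, note that $\wt H_j\ge H_j\wedge\ell_j$. Backward induction gives $H_j(\xi_j)\ge-\E[M\mid\mathcal F_{t_j}]$, where $(\mathcal F_t)$ is the underlying filtration. Now let $t_J$ be the first node not smaller than $\tau^*\wedge t_{N-1}$. The times $t_J$ and $\tau^*$ lie in a common cell of the partition, so \eqref{eq:Y} gives $\E[\xi_J]\ge V(t_i,x)-Ch\E[Y]$. By \eqref{eq:stop2},
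\begin{equation}\label{eq:lower}
V_i(x)\ge V(t_i,x)-Ch\E[Y]-\sum_{i<j<N}w_j(k_j-\beta_j)^+.
\end{equation}

It remains to bound the last sum. If $x<-C(1-t_i)^2$ with $C$ large, then $m(t_i,x,t_j)<k_j\wedge0$ for $i<j<N$. As in \eqref{eq:u}, every term of \eqref{eq:stop1} with $J=N-1$ then has a positive mean. So $\beta_i\ge-C(1-t_i)^2$ for all $i$, and
\begin{equation}\label{eq:defect}
w_j(k_j-\beta_j)^+\le C\Delta_j(1-t_j).
\end{equation}
We claim that, for small $h$,
\begin{equation}\label{eq:side}
\beta_j>k_j\quad\text{whenever }1-t_j>h.
\end{equation}
Suppose that this holds for all $j>i$. By \eqref{eq:defect}, the sum in \eqref{eq:lower} is then at most $Ch$. By (A), $|k_i-\kappa(t_i)|/\sqrt{1-t_i}\to0$ uniformly in $i$ as $h\to0$. So if $1-t_i>h$, then \eqref{eq:pos} and \eqref{eq:lower} give $H_i(k_i)\ge c\sqrt h-Ch>0$, that is, $\beta_i>k_i$. This proves \eqref{eq:side} by backward induction. Part (i) follows from \eqref{eq:upper} and \eqref{eq:lower}.

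\emph{Proof of (ii).} Let $p_j$ be the density of $\xi_j$ given $\xi_i=x$. Differentiating \eqref{eq:disc} and using \eqref{eq:defect} and \eqref{eq:side}, we get, for small $h$,
\[
V_i'(x)=\sum_{i<j<N}\rho(t_i,t_j)w_j\big[\mathbb P(\xi_j\ge\beta_j)+(\beta_j-k_j)p_j(\beta_j)\big]\ge-Ch\sum_{i<j<N}\frac{\Delta_j}{\sqrt{t_j-t_i}}\ge-\frac12.
\]
The quotient $(V_i(x)-\beta_i)/(x-\beta_i)$ extends continuously to $x=\beta_i$ and is at least $-1/2$. It is smaller than $1$, by the sign of $H_i$ and because $H_i'(\beta_i)<0$. By \eqref{eq:slopes}, its absolute value is bounded by some $q_i<1$.

Let $e_i^{(n)}$ be the absolute error of the $n$-th iterate at node $i$. If the iterates at the later nodes are bounded, then
\[
e_i^{(n+1)}\le q_ie_i^{(n)}+C'\sum_{j>i}e_j^{(n)},
\]
since the densities $p_j$ are bounded uniformly in $x$. Here $C'$ may depend on the partition and the initial vector. Backward induction on $i$ gives geometric convergence.

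\emph{Proof of (iii).} If $x<b(s)$, then $H(s,x)>0$, and (i) implies $\hat\beta(s)>x$ for small $h$. Thus $\liminf\hat\beta\ge b$ pointwise on $(0,1)$.

Next, \eqref{eq:stop1} with $i=0$, $x=0$, and $J=N-1$ is a Riemann-type sum for $H^{\hat\beta}(0,0)$. Its error tends to $0$. Indeed, the integrand of \eqref{eq:u} is continuous in $s\in(0,1)$ uniformly in $y$, and \eqref{eq:Y} controls the contributions from the two ends of the interval. By (i), $H^{\hat\beta}(0,0)\to H^b(0,0)$, that is,
\[
\E_{0,0}\int_0^1\mu\,\one(\hat\beta\le X<b)\rmd s+\E_{0,0}\int_0^1|\mu|\,\one(b\le X<\hat\beta)\rmd s\longrightarrow0.
\]
The first term tends to $0$ by dominated convergence, and hence so does the second. As $X_s$ has a positive density, $(\hat\beta-b)^+\to0$ in measure.
\end{proof}

On the graded partition, the boundary also converges at a rate. The Lipschitz hypothesis below is known to hold for the OUB \citep[Proposition 6]{ADG24} and for the GMBs of \cite{ADG25}.

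\begin{theorem}[Rate of convergence of the boundary]\label{th:rate}\ \\
Assume (A) and that $b$ is locally Lipschitz on $[0,1)$. Take $t_i=1-(1-i/N)^3$. Then, for every $T<1$,
\[
\max_{t_i\le T}|\beta_i-b(t_i)|=O(N^{-1/2}).
\]
\end{theorem}

\begin{proof}
Fix $T<T_1<T_2<1$, on which the constants may now depend, and take $h=1/N$ small. We only use nodes in $[0,T_1]$. There, $\Delta_j\asymp w_j\asymp h$, and $b-\kappa\ge c$ by Proposition \ref{pr:b}.

\emph{Lower bound.} Let $t\le T_1$ and $x<b(t)$. The affine function generated by $\tau^*$ supports $H(t,\cdot)$ at $x$, so
\[
-\partial_xH(t,x)=\E_{t,x}[1-\rho(t,\tau^*)]\asymp\E_{t,x}[(\tau^*\wedge T_2)-t]\asymp(b(t)-x)\wedge1.
\]
For the last relation, note that $(X_s-m)/\rho$ is a Brownian motion run by a bi-Lipschitz clock on $[t,T_2]$. The corresponding boundary $(b(s)-m)/\rho$ lies between two lines of fixed slopes starting at $b(t)-x$. For a line, the estimate follows from the explicit law of the Brownian hitting time. Integrating in $x$ gives
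\[
c\big((b(t)-x)\wedge1\big)^2\le H(t,x)\le C(b(t)-x)^2.
\]
The $\beta_j$ are bounded below and $H_j(\beta_j)=0$. Theorem \ref{th:scheme}(i) therefore yields
\begin{equation}\label{eq:quad}
\beta_j\ge b(t_j)-C\sqrt h,\qquad |H_j(y)|+|\wt H_j(y)|\le Ch(1+|y|)+C\big((b(t_j)-y)^+\big)^2.
\end{equation}

\emph{One step.} We show that there is a constant $L$ such that
\begin{equation}\label{eq:step}
\beta_j\ge m(t_{j-1},\beta_{j-1},t_j)-L\sqrt h.
\end{equation}
Put $\Lambda=1+|\beta_j|$ and let $|y-\beta_j|\le\sqrt h$. Then $\ell_j(y)\le-c\Lambda h$. With $Z$ standard normal,
\[
H_j'(y)=(\rho/\sigma)\,\E\big[Z\wt H_{j+1}(m+\sigma Z)\big].
\]
Here $\sigma\asymp\sqrt h$, and $m=m(t_j,y,t_{j+1})$ satisfies $m\ge b(t_{j+1})-C\sqrt h$ and $|m|\le C\Lambda$. So \eqref{eq:quad} gives $|H_j'(y)|\le C\Lambda\sqrt h$. Since $H_j(\beta_j)=0$, there is a constant $r\in(0,1/2)$ such that
\[
\frac{\wt H_j(\beta_j+\eta\sqrt h)}{\Lambda h}\le
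\begin{cases}
C(1+\eta^2),&\eta<-2r,\\
-c,&-2r\le\eta<0,\\
0,&\eta\ge0.
\end{cases}
\]
Integrate this against $\exp(-(\eta-L)^2/2v)$, where $v\asymp1$ is the variance of the $j$-th step divided by $h$. The result is at most
\[
Ce^{-(L+2r)^2/2v}-cr\,e^{-(L+r)^2/2v},
\]
which is negative for a large constant $L$. Thus $H_{j-1}(x)<0$ at the point $x$ with $m(t_{j-1},x,t_j)=\beta_j+L\sqrt h$. Hence $\beta_{j-1}<x$, which is \eqref{eq:step}.

\emph{Upper bound.} Fix an integer $n$, and let $h$ be small in terms of $n$. Suppose that $t_i\le T$ and $\beta_i\ge b(t_i)+(L+3)n\sqrt h$. The map $y\mapsto m(t_{j-1},y,t_j)$ is increasing and equals $y+O(h)$ on bounded sets. So \eqref{eq:step} gives
\[
\beta_j\ge b(t_i)+2n\sqrt h\qquad\text{for }i\le j\le i+n.
\]
Apply \eqref{eq:stop1} with $x=b(t_i)+n\sqrt h<\beta_i$ and $J=i+n$. The variables $\xi_j$ have mean $x+O(nh)$ and variance at most $Cnh$. By \eqref{eq:quad},
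\[
\E[H_J(\xi_J)]\le Ch+Ch\,\E\big[((C\sqrt nZ-n/2)^+)^2\big]\le C_1h.
\]
Also, $\mathbb P(\xi_j<\beta_j)\ge1/2$, and $\xi_j-k_j\ge c$ outside an event whose probability tends to $0$ with $h$. Each term of the sum in \eqref{eq:stop1} thus has mean at most $-c_1h$. The constants $C_1$ and $c_1$ do not depend on $n$. We get $0<H_i(x)\le(C_1-c_1n)h$, which is false for $n>C_1/c_1$.
\end{proof}

We end with the algorithm exactly as it was proposed.

\begin{proposition}[Right Riemann weights]\label{pr:riemann}\ \\
For the OUB with $z\ge0$, Theorems \ref{th:scheme} and \ref{th:rate} remain true when $\ell_j$ is replaced by $\Delta_j\mu(t_j,\cdot)$ in \eqref{eq:disc}. The Picard iterates then converge for every partition.
\end{proposition}

\begin{proof}
Put $d_j:=\ell_j-\Delta_j\mu(t_j,\cdot)$. Since $0\le\kappa\le z$, formula \eqref{eq:oub} shows that $\mu(t_j,\cdot)$ and $d_j$ are decreasing, and non-positive on $[z,\infty)$. By backward induction, $V_i\ge z$, $V_i'\ge0$, and every fixed point of $V_i$ is at least $z$. The second limit in \eqref{eq:slopes} can only become smaller.

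Recursion \eqref{eq:rec} holds with $d_j\one_{[\beta_j,\infty)}$ added to $\wt H_j$. This term is non-positive and is supported where $\wt H_j\le0$. So the proof of uniqueness is unchanged. The proof of part (ii) applies to every partition, because $V_i'\ge0$.

On regular partitions, $|d_j(y)|\le C\Delta_j^2(1+|y|)$. Identities \eqref{eq:stop1} and \eqref{eq:stop2}, and the lower bound on $H_j(\xi_j)$, therefore acquire extra terms of total mean at most $Ch(1+|x|)$. The sum in \eqref{eq:lower} vanishes, since $k_j\le z\le\beta_j$. This gives parts (i) and (iii), as well as \eqref{eq:quad}. The rest of the proof of Theorem \ref{th:rate} uses only \eqref{eq:quad} and upper bounds for $\wt H_j$, which a non-positive term preserves.
\end{proof}

\begin{remark}[Right Riemann weights with $z<0$]\label{rm:neg}
Here $d_j$ can be positive above the boundary, and the preceding argument fails. Corollary \ref{co:stab} still applies to bounded output. Take regular partitions with $h\to0$, and uniformly bounded vectors that satisfy the Riemann system up to a tolerance tending to $0$. The kernel $K$ is continuous for $t<s<1$, and it is $O((1-s)^{-2/3})$ locally uniformly in $(t,x)$. So the associated step functions have residuals tending to $0$ at each $t\in(0,1)$, and they converge to $b$ in $L^2$.
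\end{remark}

\section{Conclusions}\label{sec:concl}

For the OUB, and for every GMB satisfying (A), the free-boundary equation determines the OSB with no prior information on the candidate. Its only other solutions are obtained by raising the OSB on a null set. The single-crossing property behind this result survives discretization when the weights reproduce the mean increments of the bridge. This gives a uniquely solvable system, convergent Picard iterations, and error bounds for the value function, the stopping rule, and the boundary.

Three questions are not settled here. For right Riemann weights with $z<0$, we have only the conditional statement of Remark \ref{rm:neg}. For the Picard iteration of the undiscretized equation, Corollary \ref{co:stab} gives convergence provided that the iterates are bounded and their increments vanish in measure, which we have not proved. Finally, we do not claim that the rate $N^{-1/2}$ in Theorem \ref{th:rate} is optimal.

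\end{document}
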